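# Aspinorial representations of reductive groups: classification, exact proportions and exact periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joshi and Spallone showed that, in characteristic 0, an orthogonal representation of an almost simple group lifts to the spin group if and only if a certain Casimir integer is even. We determine this parity in closed form, and so list all irreducible orthogonal representations of all connected reductive groups that do not lift. We then solve the two problems they left open, by computing the exact proportion of these representations and the exact period lattice of their highest weights. For almost simple groups the resulting lifting criterion holds over every field, including fields of characteristic 2.

## 1. Known results and what is new

Let $G$ be a connected reductive group with character lattice $X$, cocharacter lattice $X_*$ and Weyl group $W$. Let $P\supset Q$ be the weight and root lattices of its root system, and $\delta$ the half-sum of the positive roots. The superscript "sd" denotes self-dual weights, those with $w_0\lambda=-\lambda$. In characteristic 0, the irreducible orthogonal representations correspond to the dominant elements of
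$$X_o=\{\lambda\in X^{sd}:\langle\lambda,2\delta^\vee\rangle\text{ is even}\}.$$
A homomorphism $G\to \mathrm{SO}(V)$ is *spinorial* if it lifts to $\mathrm{Spin}(V)$, and *aspinorial* otherwise. If $V$ has weight multiplicities $m(\mu)$, put $q_V(\nu)=\frac12\sum m(\mu)\langle\mu,\nu\rangle^2$.

We use two results of Joshi and Spallone [JS1, §§3–5], both in characteristic 0.

**(J1)** For orthogonal $V$, the function $q_V \bmod 2$ induces a homomorphism $\pi_1(G)\to\mathbb Z/2$. It vanishes if and only if $V$ is spinorial.

**(J2)** If $\mathfrak g$ is simple and $V$ is irreducible with highest weight $\lambda$, then $q_V$ equals
$$q_\lambda(\nu)=\frac{d(\lambda)\,c(\lambda)\,|\nu|^2}{2\dim\mathfrak g},\qquad d(\lambda)=\prod_{\alpha>0}\frac{\langle\lambda+\delta,\alpha^\vee\rangle}{\langle\delta,\alpha^\vee\rangle},\qquad c(\lambda)=|\lambda+\delta|^2-|\delta|^2 .$$
Here weights and coweights are identified by any rational $W$-invariant inner product. If there are several simple factors and $\lambda=(\lambda_i)\in X_o$, then
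$$q_\lambda(\nu)=\sum_i q_{\lambda_i}(\nu_i)\prod_{j\ne i}d(\lambda_j).\tag{1}$$

Together these give the main theorem of [JS1]. That paper also lists the almost simple groups with no aspinorial representation, and shows that spinoriality is periodic modulo $2^kX_o$ for some $k$. In §13.3 it asks for the largest period lattice and for the proportion of spinorial irreducible representations.

Later work gives criteria for disconnected groups [GJ, Sch] and a criterion in terms of Chern classes [JS2]. For the related question of when $\dim V$ is odd, Shah and Spallone [SS] prove exponential bounds on the density and tabulate it for $\mathfrak{gl}_n$, $n\le 8$. To my knowledge, the classification and the two problems have been settled only in examples and for groups with no aspinorial representation.

The new results are these.

- **Theorem 1** gives the aspinorial highest weights, their exact proportion and their exact period lattice, for every almost simple group.
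- **Theorem 2** replaces the main theorem of [JS1] by an explicit criterion valid over every field.
- **Theorem 3** extends all three parts of Theorem 1 to every connected reductive group.

Splitting $\lambda+\delta$ by parity is the 2-core and 2-quotient idea used for symmetric groups by Macdonald [Mac] and by Ayyer, Prasad and Spallone [APS]. Condition (B) below parallels the description of chiral partitions in [APS]. Standard root system data are taken from [Bou].

## 2. Statements

We use the polynomials $d,c,q_\lambda$ for non-dominant $\lambda$ too, and always write $x=\lambda+\delta$. If $x$ is singular, then $d=q_\lambda=0$. Otherwise, conjugating $x$ into the dominant chamber changes $d$ and $q_\lambda$ by a common sign. It preserves $c$, self-duality and the class of $\lambda$ modulo $Q$. Put
$$A(G)=\{\lambda\in X_o: q_\lambda(\nu)\text{ is odd for some }\nu\in X_*\},\qquad L(G)=\{\ell\in X_o:A(G)+\ell=A(G)\}.$$
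These depend only on the root datum. The dominant elements of $A(G)$ are the aspinorial highest weights in characteristic 0.

Let $\rho(G)$ be the density of $A(G)$ in $X_o$. By periodicity it is also the limiting proportion among dominant weights [SS, §2], and it can be computed with 2-adic Haar measure. The two problems of [JS1] ask for $L(G)$ and $1-\rho(G)$.

### Notation

Let $v$ be the 2-adic valuation, with $v(0)=\infty$, and put $[m]=2^{v(m)}$. Let $s(i)$ be the binary digit sum of $i$, and put
$$\sigma(n)=\sum_{0\le i<n}s(i),\qquad p_n=\frac{n!}{4^{\sigma(n)}},\qquad r_n=\frac{p_n}{2^{s(n)}}.$$
Let $N$ be the least power of 2 **greater than** $n$. We count 1 as a power of 2. Put $\Lambda_m=\mathbb Z^m+\mathbb Z(\frac12,\dots,\frac12)$, and let $\mathbb Z^m_{ev}$ be the lattice of integer vectors with even sum.

In types $B_n,C_n,D_n$ we use the standard coordinates. In type $D_n$ with $n$ odd, self-duality means $x_n=0$, so there are $n-1$ free coordinates. In type $A$ we record the self-dual vector $(x_1,\dots,x_n,(0),-x_n,\dots,-x_1)$ by $(x_1,\dots,x_n)$. The order of the entries of a list never matters.

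### Balanced lists and patterns

A list of integers is *equidistributed mod $2^k$* if the numbers of its entries in the residue classes differ by at most 1. For a list $y$ of $b$ odd integers, put
$$u_i=\frac{y_i^2-1}{8},\qquad S(y)=\frac18\sum_{i=1}^b\bigl(y_i^2-(2i-1)^2\bigr).$$
Call $y$ *$k$-balanced* if $u$ is equidistributed mod $2^k$, and *balanced* if this holds for all $k$.

The $j$-th *layer* of an integer list $x$ is the list of odd numbers $x_i/2^j$ with $v(x_i)=j$. A *pattern* is a list $\kappa$ of distinct nonnegative integers in which each nonempty layer has the form $(1,3,\dots,2b-1)$. For an integer list $x$ of the same length, write $x\sim\kappa$ if every layer of $x$ is balanced and, after reordering,

- $v(x_i)=v(\kappa_i)$ whenever $\kappa_i\neq0$;
- if $\kappa_i=0$, then $x_i$ has larger valuation than every other entry of $x$.

In type $C_n$ we have $\delta=(1,\dots,n)$, and in type $D_n$ we have $\delta=(0,\dots,n-1)$. Let $\delta'$ be $\delta$ with its largest entry raised by 1. Let $\delta''$ be $\delta$ with its largest even entry raised by 2. In the ranks where we use them, all three are patterns.

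We need four conditions.

**(B)**, for a list $y$ of $b$ odd integers, with $f=v(b)$. The list is $k$-balanced for all $k>f$, and one of the following holds:

- $y$ is $f$-balanced and $v(S(y))=f$;
- one class mod $2^f$ contains $b/2^f+1$ of the $u_i$, one contains $b/2^f-1$, and all others contain $b/2^f$.

**(I)** $x\sim\delta$, and $S(y)$ is odd, where $y$ is the list of odd entries of $x$.

**(II)** $x\sim\delta''$.

**(E)**, in the model $\mathbb R^8/\mathbb R(1,\dots,1)$ of $E_7$ recalled in §5. Some $W$-conjugate of $x$ is $2y$ with $y\in\mathbb Z^8$, where:

- five entries of $y$ have the same parity, cover four classes mod 8 and are distinct mod 16;
- the other three have the opposite parity, cover two classes mod 4 and are distinct mod 8;
- $\sum y_i\equiv\pm1\pmod 8$.

### The theorems

We take $n\ge2,3,4$ in types $B_n,C_n,D_n$ respectively, and identify the half-spin group $\mathrm{HSpin}_8$ with $\mathrm{SO}_8$.

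**Theorem 1.** *Let $G$ be almost simple. Then $A(G)$ is empty unless $G$ appears in Table 1, which gives $A(G)$, $\rho(G)$ and $L(G)$.*

**Table 1.** Congruences are mod 4. Put $\theta=2$ if $n-2$ is a power of 2, and $\theta=1$ otherwise.

| | $G$ | $\lambda\in X_o$ lies in $A(G)$ iff | $\rho(G)$ | $L(G)$ |
|---|---|---|---|---|
| 1 | $\mathrm{SO}_{2n+1}$ | $2x$ satisfies (B) | $\frac{p_n}2\bigl(1+\binom{[n]}2\bigr)$ | $2N\Lambda_n$ |
| 2 | $\mathrm{SL}_{2n}/\mu_h$, $2n/h$ odd | $2x$ is balanced and $v(S(2x))=v(n)$ | $p_n/2$ | $2N\Lambda_n$, but $N\mathbb Z^n_{ev}$ if $N=2n$ |
| 3 | $\mathrm{SL}_{2n}/\mu_n$, $n\ge2$ a power of 2 | $x\sim(1,\dots,n)$ | $r_n/2$ | $N\mathbb Z^n$ |
| 4 | $\mathrm{PSp}_{2n}$, $n\equiv1$ | (I) | $r_n$ | $2N\Lambda_n$ |
| 5 | $\mathrm{PSp}_{2n}$, $n\equiv2$ | (I) or (II) | $r_n(1+[n+2]/4)$ | $2N\Lambda_n$, but $2N\mathbb Z^n$ if $N=n+2$ |
| 6 | $\mathrm{PSp}_{2n}$, $n\equiv3$ | (II) | $r_n[n+1]/4$ | $2N\Lambda_n$, but $2N\mathbb Z^n$ if $N=n+1$ |
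| 7 | $\mathrm{SO}_{2n}$, $n$ odd | $x\sim\delta'$ | $r_{n-1}[n-1]/4$ | $2N\Lambda_{n-1}$ |
| 8 | $\mathrm{SO}_{2n}$, $n$ even | $x\sim\delta'$ | $\frac nN r_{n-1}[n]/4$ | $2N\Lambda_n$, but $N\Lambda_n$ if $N=2n$ |
| 9 | $\mathrm{PSO}_{2n}$, $n\equiv1$ | (II) | $r_{n-1}[n-1]/4$ | $2N\Lambda_{n-1}$ |
| 10 | $\mathrm{PSO}_{2n}$, $\mathrm{HSpin}_{2n}$, $n\equiv2$ | (I) or (II) | $\frac nN r_{n-1}(1+\theta[n-2]/4)$ | $2N\Lambda_n$ |
| 11 | $\mathrm{PSO}_{2n}$, $n\equiv3$ | (I) | $r_{n-1}$ | $2N\Lambda_{n-1}$ |
| 12 | adjoint $E_7$ | (E) | $2835/2^{18}$ | $32P$ |

For example, the proportions for $\mathrm{SO}_5,\mathrm{SO}_7,\mathrm{SO}_8,\mathrm{SO}_9$ are $\frac12,\frac3{16},\frac3{64},\frac{21}{64}$.

**Theorem 2.** *Let $G$ be absolutely almost simple over any field. Let $V$ be a quadratic space of dimension at least 3 whose projective quadric is smooth, and let $\varphi:G\to\mathrm{SO}(V)$ be a homomorphism. Expand the character of $V$ in Weyl characters as $\sum a_\lambda\chi_\lambda$, over dominant $\lambda$. Then $\varphi$ is spinorial if and only if $\sum_{\lambda\in A(G)}a_\lambda$ is even.*

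Here $\mathrm{SO}(V)$ is the connected semisimple group of the form. In characteristic 0, $a_\lambda$ is the multiplicity of an irreducible constituent. In positive characteristic the criterion takes the character of $V$ as its input.

Now let $G$ be any connected reductive group, with simple factors $\mathfrak g_i$. Let $G_i$ be the almost simple group whose cocharacter lattice is the projection of $X_*$ to the $i$-th factor. Define
$$\mathcal O_i=\{\lambda\in P_i^{sd}:d(\lambda)\text{ odd}\},\quad \mathcal E_i=A(G_i)\setminus\mathcal O_i,\quad \mathcal T_i=\{\lambda\in P_i^{sd}\setminus Q_i:d(\lambda)\equiv2 \bmod 4\}.$$
Let $o_i,e_i,t_i$ be their densities, normalized so that each coset of $Q_i^{sd}$ has mass 1. Section 8 gives these sets and numbers explicitly, together with lattices $\Omega(\mathcal O_i)$ and $\Omega(\mathcal T_i)$.

Define $w_i:X_*\to\mathbb Z/2$ by $w_i(\nu)=\langle2\delta_i,\nu\rangle$. For $\lambda_i\in\mathcal O_i$, put $\varepsilon(\lambda_i)=1$ if $\lambda_i\in A(G_i^{ad})$, and $\varepsilon(\lambda_i)=0$ otherwise. We use three terms.

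- A pair $i\neq j$ is *linked* if $\lambda_i+\lambda_j\in X_o$ and $\lambda_i\notin X$ for some $\lambda_i\in\mathcal T_i$, $\lambda_j\in\mathcal T_j$.
- An index $i$ is *active* if $A(G_j)\ne\emptyset$ for some $j\ne i$, or if some linked pair avoids $i$.
- An index $i$ is *special* if $G_i=\mathrm{PGL}_{2n_i}$ with $n_i$ a power of 2.

**Theorem 3.** *(a) $A(G)$ is the disjoint union of the following families of weights $\lambda=(\lambda_i)$:*

- *(F0) all $\lambda_i\in\mathcal O_i$, and $\sum\varepsilon(\lambda_i)w_i\ne0$;*
- *(F1) $\lambda_i\in\mathcal E_i$ for one $i$, and $\lambda_k\in\mathcal O_k$ for all other $k$;*
- *(F2) $\lambda_i\in\mathcal T_i$ and $\lambda_j\in\mathcal T_j$ for a linked pair, and $\lambda_k\in\mathcal O_k$ for all other $k$.*

*(b) If the $w_i$ span an $\mathbb F_2$-space of dimension $r$, then*
$$\rho(G)=\frac{\prod_i o_i}{(X_o:Q^{sd})}\Bigl(1-2^{-r}+\sum_i\frac{e_i}{o_i}+\sum_{\{i,j\}\text{ linked}}\frac{t_it_j}{o_io_j}\Bigr).$$

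*(c) If $A(G)=\emptyset$, then $L(G)=X_o$. Otherwise $L(G)$ consists of the $(\ell_i)\in Q^{sd}$ such that:*

1. *$\ell_i\in\Omega(\mathcal O_i)$ if $i$ is active;*
2. *$\ell_i\in\Omega(\mathcal T_i)$ if $i$ belongs to a linked pair;*
3. *$\ell_i\in L(G_i)$ if $A(G_i)\neq\emptyset$ and $i$ is not special;*
4. *$\ell_i=2n_ik_i$ with $k_i\in\mathbb Z^{n_i}$ for each special $i$, and $\sum_{i\text{ special}}(\Sigma k_i)\,w_i=0$, where $\Sigma k_i$ is the coordinate sum.*

For example, $\rho(\mathrm{SO}_4)=3/8$. In the labels $(a,b)$ of $\mathrm{Sym}^a\boxtimes\mathrm{Sym}^b$, the lattice $L(\mathrm{SO}_4)$ is generated by $(4,4)$ and $(8,0)$.

## 3. Preliminary lemmas

Let $R_k(x)$ be the number of $\alpha>0$ with $2^k\mid\langle x,\alpha^\vee\rangle$.

**Lemma 1.** *Let $\lambda$ be a weight of an irreducible root system.*

*(a) If $\lambda$ is self-dual and $\nu$ is a coweight with $\langle\lambda,\nu\rangle\notin\mathbb Z$, then $d$ is even and $q_\lambda(\nu)\in d/8+2\mathbb Z$.*

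*(b) If $\lambda\in(\frac12+\mathbb Z)^n$, then $2^n\mid d$ in type $B_n$, and $2^{n-1}\mid d$ in type $D_n$.*

*(c) If $d\neq0$, then $v(d)=\sum_{k\geq1}(R_k(x)-R_k(\delta))$, and every term is nonnegative.*

*Proof.* We may assume that $\lambda$ is dominant.

(a) Since $2\lambda=\lambda-w_0\lambda\in Q$, every weight $\mu$ has $\langle\mu,\nu\rangle\in\frac12+\mathbb Z$. So the weights form $d/2$ pairs $\pm\mu$, and each pair contributes an element of $\frac14+2\mathbb Z$.

(b) The sign changes in $W$ act freely on the weights.

(c) By Weyl's character formula, $\prod_{\alpha>0}(1-T^{\langle x,\alpha^\vee\rangle})/(1-T^{\langle\delta,\alpha^\vee\rangle})$ is a polynomial in $T$. The $k$-th term is its order of vanishing at a primitive $2^k$-th root of unity. ∎

If $m_i$ are the exponents, then $R_1(\delta)=\sum\lfloor m_i/2\rfloor$ and $\prod_{\alpha>0}\langle\delta,\alpha^\vee\rangle=\prod m_i!$. For $F_4,E_6,E_7,E_8$ this gives
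$$R_1(\delta)=10,\ 16,\ 28,\ 56,\qquad v\Bigl(\prod\langle\delta,\alpha^\vee\rangle\Bigr)=15,\ 25,\ 47,\ 97.\tag{2}$$

For a list $y$ of $b$ odd integers, let $\beta(y)$ be $v(\prod_{i<j}(y_i^2-y_j^2))$ minus the same quantity for $y^\circ=(1,3,\dots,2b-1)$. The empty list is balanced and has $\beta=S=0$.

**Lemma 2.** *Let $b\geq1$.*

*(a) $\beta(y)\ge0$, with equality if and only if $y$ is balanced. Balanced lists have density $p_b$ among lists of $b$ odd integers.*

*(b) $\beta(y)+v(S(y))\ge v(b)$, with equality if and only if (B) holds.*

*(c) Half of the balanced lists satisfy (B). The total density of (B) is $\frac{p_b}2\bigl(1+\binom{[b]}2\bigr)$.*

*Proof.* One of $y_i\pm y_j$ is $2$ mod $4$. Hence $u_i\equiv u_j\pmod{2^k}$ if and only if $y_i\equiv\pm y_j\pmod{2^{k+2}}$. This gives a bijection $(\mathbb Z/2^{k+2})^\times/\pm1\to\mathbb Z/2^k$. So for random $y$, the $u_i$ are independent and uniform in $\mathbb Z_2$. Also $y^\circ$ is balanced, because each successive block of $2^k$ positive odd numbers meets every class once.

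Let $\Delta_k$ be the number of pairs $i<j$ with $u_i\equiv u_j\pmod {2^k}$, minus that number for $y^\circ$. By convexity $\Delta_k\ge0$, with equality exactly when $y$ is $k$-balanced. Moreover $\beta=\sum_{k\ge1}\Delta_k$.

(a) Only the density remains. The list $u$ is equidistributed modulo all powers of 2 exactly when its two parity classes have sizes $\lfloor b/2\rfloor,\lceil b/2\rceil$ and, within each, the numbers $\lfloor u_i/2\rfloor$ have the same property. Write the density as $b!\,h_b$. Then $h_1=1$, and for $b\ge 2$,
$$h_b=4^{-\lfloor b/2\rfloor}h_{\lfloor b/2\rfloor}h_{\lceil b/2\rceil}.$$
Since $\sigma(b)=\lfloor b/2\rfloor+\sigma(\lfloor b/2\rfloor)+\sigma(\lceil b/2\rceil)$, we get $h_b=4^{-\sigma(b)}$.

(b) Put $f=v(b)$, and let $j\in\{0,\dots,f\}$ be maximal with $\Delta_j=0$. As $2^j\mid b$, all classes mod $2^j$ have the same size. So $\Delta_k=0$ for $k\le j$, and $2^j\mid S$. Therefore $\beta+v(S)\ge(f-j)+j$. Equality means that
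$$\Delta_k=0\ \ (k>f),\qquad \Delta_k=1\ \ (j<k\le f),\qquad v(S)=j.$$
For $j=f$ this is the first alternative of (B).

For $j<f$ it forces $\Delta_f=1$. Now $\Delta_f$ is half the sum of the squared deviations of the class sizes from $b/2^f$, so $\Delta_f=1$ is the second alternative. Conversely, suppose the second alternative holds, with exceptional classes $\xi,\xi'$. Then $j=v(\xi-\xi')$, and $\Delta_k=1$ for $j<k\le f$. Also $S\equiv\pm(\xi-\xi')\pmod{2^f}$, so $v(S)=j$.

(c) Put $M=2^f$, and consider the lists that are $k$-balanced for all $k>f$. Their classes mod $2M$ have sizes $(b/M\pm1)/2$, and the set $H$ of larger classes has $M$ elements. All such sets $H$ are equally likely. Indeed, a permutation of the residues mod $2M$ that leaves the higher binary digits fixed preserves Haar measure and the conditions for $k>f$.

The number $\Delta_f$ counts the pairs $\{\xi,\xi+M\}$ contained in $H$. There are $2^M$ sets $H$ with $\Delta_f=0$. They give the balanced lists, of total density $p_b$. For these lists $H$ determines $S \bmod 2M$, and replacing $\xi\in H$ by $\xi+M$ changes it by $M$. So half of them have $v(S)=f$.

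There are $M(M-1)2^{M-2}$ sets $H$ with $\Delta_f=1$. They contribute $p_bM(M-1)/4$. ∎

The proof of (a) also shows that $p_n$ is the density of odd-dimensional irreducible representations of $\mathfrak{gl}_n$. This agrees with the eight values tabulated in [SS].

**Lemma 3.** *(a) Let $\kappa$ be a pattern with $m$ entries, all nonzero. The set $\{x\sim\kappa\}$ has density*
$$m!\prod_{z\in\kappa}2^{-s(z)-s(z-1)}$$
*in $\mathbb Z^m$. Adjoining an entry $0$ to $\kappa$ multiplies the density by $(m+1)/(2\max_{z\in\kappa}[z])$.*

*(b) For any pattern $\kappa$ and any $x\sim\kappa$, we have $\max_{i\neq j} v(x_i\pm x_j)=\max_{i\ne j} v(\kappa_i\pm\kappa_j)$.*

*Proof.* (a) If the layers have sizes $b_j$, the density is $m!\prod_j2^{-(j+1)b_j}p_{b_j}/b_j!$. The number $\sigma(b_j)$ is the sum of $s(z)-1$ over the entries $z$ of $\kappa$ with valuation $j$. So $z$ contributes the factor $2^{1-v(z)-2s(z)}$. Now use $v(z)=s(z-1)-s(z)+1$. For the last assertion, choose the position of the extra entry and require that $2\max[z]$ divide it.

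(b) For entries of different valuations, $v(x_i\pm x_j)$ is the smaller valuation. Within a balanced layer $j$ of size $b\ge2$, the maximum is $j+1+\lceil\log_2b\rceil$. ∎

The expression in (a) has two properties that we will use.

**(D)** It equals $r_m$ for $\kappa=(1,\dots,m)$. Raising an entry from $z$ to $z+1$ multiplies it by $[z(z+1)]/4$.

## 4. Integer weights in types C and D

Fix one of the two types, and write $d(x),c(x)$ for the values at $\lambda=x-\delta$, where $x\in\mathbb Z^n$. Thus $d(x)=\pm\Pi(x)/\Pi(\delta)\in\mathbb Z$, where
$$\Pi_D(x)=\prod_{i<j}(x_i^2-x_j^2),\qquad \Pi_C(x)=\Pi_D(x)\prod_i x_i.$$
In rank 0, and in type $D_1$, we have $d=1$. Note that $\lambda\in Q$ if and only if $c(x)$ is even.

Let $y$ be the list of odd entries of $x$, and $2z$ the list of even entries. The numbers $d(z),c(z)$ refer to the same type in the appropriate rank. Let $\tau$ be the number of odd entries of $x$ minus that of $\delta$. Then $c(x)\equiv\tau\pmod4$.

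Put $\gamma_j=\sum_{i=n-j}^{n+j}v(2i)$, omitting the term $i=1$ in type $D$. Put $\eta=0$ if $x$ has fewer entries than $\delta$ with the parity of $\max\delta$, and $\eta=1$ otherwise.

**Lemma 4.** *We have*
$$v(d(x))=\beta(y)+v(d(z))+\sum_{i=0}^{|\tau|-1}\gamma_{\eta+2i}.$$
*If $\tau=0$, then $c(x)=8S(y)+4c(z)$.*

*Proof.* Form $x^\circ$ by replacing $y$ with $y^\circ$, and $z$ with the vector $\delta$ of its rank. Factors of $\Pi$ involving entries of opposite parity are odd. Hence $v(d(x))=\beta(y)+v(d(z))+v(d(x^\circ))$.

Define
$$g(k)=v\Bigl(k\prod_{0<i<k}(k^2-i^2)\Bigr)=v((2k-1)!)\quad\text{in type }C,$$
$$g(k)=v\Bigl(\prod_{0\le i<k}(k^2-i^2)\Bigr)=v((2k)!/2)\quad\text{in type }D,$$
with $g(0)=0$. Each parity class of $x^\circ$ is an initial segment, and factors of opposite parity are odd. So $v(\Pi(x^\circ))=\sum_{k\in x^\circ}g(k)$, and the same holds for $\delta$.

With $m=\max\delta$, the list $x^\circ$ arises from $\delta$ by replacing $m-j$ with $m+1+j$ for $j=\eta,\eta+2,\dots,\eta+2(|\tau|-1)$. In both types $g(m+1+j)-g(m-j)=\gamma_j$. This proves the first formula. If $\tau=0$, then $x^\circ=\delta$, which gives the second. ∎

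For $n\ge1$ in type $C$ and $n\ge2$ in type $D$, we have
$$\gamma_0=v(2n),\qquad \gamma_j\ge v(2n)+2j-1\quad(j\ge1).\tag{3}$$
We also use the following consequence of the definition of $\sim$. For a pattern $\kappa\ne(0)$, we have $x\sim\kappa$ if and only if $x$ and $\kappa$ have equally many odd entries, $y$ is balanced, and $z\sim\frac12(\text{even entries of }\kappa)$.

**Proposition 5.** *Let $n\ge1$ in type $C$ and $n\geq2$ in type $D$.*

*(a) $d(x)$ is odd if and only if $x\sim\delta$. In that case $4\mid c(x)$.*

*(b) If $c(x)$ is odd, then $v(d(x))\ge v(2n)$, with equality if and only if $x\sim\delta'$.*

*(c) If $c(x)$ is even and $\tau\ne0$, then $v(d(x))\ge2v(2n)+3$.*

*(d) In type $D$, $v(d(x)c(x))\ge v(2n)$. The inequality is strict if $c(x)$ is even and $n\ge3$.*

*(e) Let $n\ge3$, let $c(x)$ be even, and let $\delta$ have $a$ even and $b$ odd entries. Then $v(d(x)c(x))=3$ if and only if either $b$ is odd and (I) holds, or $a$ is odd and (II) holds.*

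*(f) For $n\ge1$, the product $d_C(x)d_D(x)$ is odd if and only if $n$ is a power of 2 and $x\sim(1,\dots,n)$.*

*Proof.* (a) By Lemma 4 and (3), $d(x)$ is odd exactly when $\tau=0$, $y$ is balanced and $d(z)$ is odd. The equivalence follows by induction, being trivial in rank 0 and in type $D_1$. Finally $\tau=0$ gives $4\mid c(x)$.

(b) Here $\tau$ is odd, so (3) gives the inequality. Equality means that $|\tau|=1$, $\eta=0$, $y$ is balanced and $d(z)$ is odd. The first two conditions say $x^\circ=\delta'$. By (a), all four together say $x\sim\delta'$.

(c) Here $|\tau|\ge2$, and $\gamma_\eta+\gamma_{\eta+2}\ge2v(2n)+3$.

(d) We use induction on $n$. By (b) and (c) we may assume $\tau=0$. Then $4\mid c(x)$, which suffices if $n$ is odd or $n=2$. Let $n=2m$ with $m\ge2$. Lemma 2(b) gives $v(8S(y)d(x))\ge3+v(m)$. Induction gives $v(4c(z)d(x))\ge2+v(2m)$. Both bounds equal $v(2n)+1$.

(e) By (c) we may assume $\tau=0$. The condition is then
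$$\beta(y)+v(d(z))+v(2S(y)+c(z))=1.$$
Suppose $c(z)$ is odd. By (b), the condition says that $a$ is odd, $y$ is balanced, and $z\sim\delta'$ in rank $a$. This is (II).

Suppose $c(z)$ is even. The condition forces $\beta(y)=0$ and $d(z)$ odd, that is, $x\sim\delta$. Then $4\mid c(z)$ by (a), so what remains is that $S(y)$ be odd. This is (I), and it forces $b$ odd by Lemma 2(b).

(f) By (a) we need both $x\sim(1,\dots,n)$ and $x\sim(0,\dots,n-1)$. Given the first, the second holds exactly when $v(n)>v(i)$ for all $0<i<n$. ∎

## 5. Theorem 1: the sets and their proportions

By (J1) we need only consider groups with $|\pi_1|$ even, and only generators of $\pi_1$. These groups are $\mathrm{SL}_{2n}/\mu_h$ with $h$ even, $\mathrm{SO}_m$, $\mathrm{PSp}_{2n}$, $\mathrm{PSO}_{2n}$, $\mathrm{HSpin}_{2n}$ with $n$ even, and adjoint $E_7$.

**The group $\mathrm{SO}_{2n+1}$.** The generator is $\mathbf e_1$. With $y=2x$ we have $v(d)=\beta(y)$ and $c=2S(y)$. So $q_\lambda(\mathbf e_1)=dS(y)/(n(2n+1))$, and Lemma 2 gives row 1.

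**The groups $\mathrm{SL}_{2n}/\mu_h$.** Put $m=2n/h$. A generator is $\nu=m\varpi_1^\vee$, and $|\varpi_1^\vee|^2=(2n-1)/2n$. The lattice $X_o$ is $\mathbb Z^n$ if $m$ is odd, and $\Lambda_n$ if $m$ is even.

Let $\lambda\in\mathbb Z^n$ and $y=2x$. Then $v(d)=2\beta(y)$ and $c=4S(y)$, so
$$q_\lambda(\nu)=\frac{m^2\,d\,S(y)}{n(2n+1)}.$$
By Lemma 2(b), this is odd exactly when $m$ is odd, $\beta(y)=0$ and $v(S(y))=v(n)$. With Lemma 2(c) this gives row 2.

Let $\lambda\notin\mathbb Z^n$, so that $m$ is even and $x\in\mathbb Z^n$. Lemma 1(a), applied to $\varpi_1^\vee$, gives $q_\lambda(\nu)\equiv m^2d/8\pmod 2$ with $d$ even. This is odd exactly when $m\equiv d\equiv2\pmod4$. Now
$$d=\pm2\,d_C(x)\,d_D(x).\tag{4}$$
Indeed, both sides are constant multiples of $\Pi_C\Pi_D$, and both equal $\pm\binom{2n}n$ at $x=(1,\dots,n)$. (This is the dimension case of a known character factorization; see [AB].) By Proposition 5(f), the condition is that $n$ be a power of 2, $m=2$, and $x\sim(1,\dots,n)$. With (D) this gives row 3.

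**The group $\mathrm{SO}_{2n}$.** Here $q_\lambda(\mathbf e_1)=dc/(2n(2n-1))$. By Proposition 5(b) and (d), this is odd exactly when $x\sim\delta'$.

By (D), the nonzero part $(1,\dots,n-2,n)$ of $\delta'$ has density $r_{n-1}[n(n-1)]/4$. For odd $n$ the remaining coordinate is fixed at $0$. For even $n$ it is free, and Lemma 3(a) supplies the factor $n/N$. This gives rows 7 and 8.

**The groups $\mathrm{PSp}_{2n}$, $\mathrm{PSO}_{2n}$, $\mathrm{HSpin}_{2n}$.** First let $\lambda\in Q$. In type $D$, $q_\lambda(\mathbf e_1)$ is even by Proposition 5(d). So in all cases it suffices to test $\nu=(\frac12,\dots,\frac12,\pm\frac12)$. For this cocharacter,
$$q_\lambda(\nu)=\frac{dc}{8(2n\pm1)},$$
with the plus sign in type $C$. Proposition 5(e) gives the conditions in rows 4–6 and 9–11. It gives no solutions when $4\mid n$.

We have $X_o=Q^{sd}$, except for $\mathrm{HSpin}_{2n}$ with $4\mid n$. In that case, for $n\ge8$, the remaining weights have $c\in\mathbb Z$ and $v(d)\ge7$ by Lemma 1(b). So they are not in $A(G)$.

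For the proportions, note that $Q^{sd}$ has index 2 in the lattice of integral free coordinates. When $b$ is odd, (I) holds for half of the $x\sim\delta$, by Lemma 2(c). By (D), passing from $\delta$ to $\delta''$ multiplies the density of the nonzero part by $[z][z+2]/16$, where $z$ is the largest even entry of $\delta$. In row 10 the free zero entry contributes the factor $n/N$ for $\delta$, and $\theta n/N$ for $\delta''$. These give the stated values.

**Adjoint $E_7$.** Realize the weight space as $\mathbb R^8/\mathbb R(1,\dots,1)$, with $|z|^2=\sum z_i^2-\frac18(\sum z_i)^2$. The roots are $\mathbf e_i-\mathbf e_j$ and $\alpha_I=\sum_{i\in I}\mathbf e_i$ with $|I|=4$, and
$$(z,\alpha_I)=\sum_{i\in I}z_i-\tfrac12\sum_i z_i.$$
The coset $\delta+Q=P\setminus Q$ consists of the $z\in\mathbb Z^8$ with $\sum z_i\equiv2\pmod4$, and $|\delta|^2=399/2$. A generator $\nu$ of $\pi_1$ has $|\nu|^2=3/2$. So $q_\lambda(\nu)=3dc/(4\cdot133)$, and we must decide when $v(dc)=2$. Here $c$ is an integer.

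The 64 classes of $\delta+Q$ modulo $2P$ correspond to the sets $J=\{i:z_i\text{ odd}\}$, of even size, taken up to complement.

- If $|J|=2$, then $R_1(x)=16+20=36$. So $v(d)\ge8$ by Lemma 1(c) and (2).
- If $|J|=4$, then $(x,\alpha_J)$ is odd, and reflection in $\alpha_J$ moves $x$ to the class $J=\emptyset$. There are 35 such classes.

In the class $J=\emptyset$, write $x=2y$ with $\Sigma=\sum y_i$ odd. All $(x,\alpha_I)$ are odd, so
$$v(d)=v\Bigl(\prod_{i<j}(y_i-y_j)\Bigr)-19,\qquad c=4\sum y_i^2-\frac{\Sigma^2-1}{2}-200.$$
Thus $4\mid c$, and $v(c)=2$ exactly when $\Sigma\equiv\pm1\pmod8$. It remains to decide when $d$ is odd.

The entries of $y$ split by parity as $7+1$ or $5+3$. As in Lemma 2(a), the valuation of the difference product of $m$ integers of equal parity is least exactly when the $\lfloor y_i/2\rfloor$ are equidistributed modulo all powers of 2. This has probability $p_m$, and the least values for $m=3,5,7$ are $4,15,33$. So $d$ is odd exactly when the first two conditions of (E) hold. This proves that (E) describes $A(G)$.

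Given that $\Sigma$ is odd, the split is $5+3$ with probability $7/8$. Adding 4 to each of the five entries preserves the first two conditions of (E) and changes $\Sigma$ by $4$ mod $8$. So the third condition holds half the time, and
$$\rho=\frac{36}{64}\cdot\frac78\cdot p_5p_3\cdot\frac12=\frac{2835}{2^{18}}.$$

## 6. Theorem 1: the periods

For a nonempty set $U\subset P^{sd}$ on which $d\neq0$, put
$$\Omega(U)=\{\ell\in P^{sd}:v\langle\ell,\alpha^\vee\rangle>v\langle\lambda+\delta,\alpha^\vee\rangle\text{ for all }\lambda\in U\text{ and all roots }\alpha\}.$$
This is a subgroup of $2P^{sd}\subset Q^{sd}$. For $\lambda\in U$ and $\ell\in\Omega(U)$ we have $v(d(\lambda+\ell))=v(d(\lambda))$.

**Lemma 6.** *For any connected reductive $G$ with $A(G)\ne\emptyset$, we have $L(G)\subset\Omega(A(G))$.*

*Proof.* Let $\lambda\in A(G)$ and $\ell\in L(G)$, and suppose $v\langle\ell,\alpha^\vee\rangle\le v\langle x,\alpha^\vee\rangle$. A suitable integer $k$ then makes $v\langle x+k\ell,\alpha^\vee\rangle$ as large as we like, and hence also $v(d(\lambda+k\ell))$. By (J2), $q$ is $d$ times a rational number of bounded denominator. So $\lambda+k\ell\notin A(G)$ for some $k$, a contradiction. ∎

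### Computing $\Omega(A(G))$

In a classical type with $m$ free coordinates, the sets $U+\delta$ we consider are stable under signed permutations. Let $M_1=2\max[x_i\pm x_j]$ and $M_2=2\max[x_i]$, over $x\in U+\delta$ and distinct free coordinates. Then
$$\Omega(U)=M_1\Lambda_m\cap M_2\mathbb Z^m.\tag{5}$$
The first lattice is omitted if $m=1$. The second is omitted in type $D_n$ with $n$ even.

*Rows 1 and 2.* Here $M_2=1$. Exactly one of $x_i\pm x_j$ is even, and its 2-part is $2[u_i-u_j]$. The $u_i$ are distinct mod $N$, so $M_1\le2N$, with equality if two of them can agree mod $N/2$.

This happens by pigeonhole if $n>N/2$. It also happens in row 1 with $n=N/2$, by the second alternative of (B). In row 2 with $n=N/2$, the $u_i$ form a complete residue system mod $n$, and $\Omega=N\Lambda_n$. We call this last case the *special case*.

*Rows 3–11.* By Lemma 3(b) we can read $M_1$ and $M_2$ from the patterns. All entries are at most $N$, so $M_1\le2N$. If a pattern has an entry $z$ with $N/2<z<N$, then $N-z$ is another entry, of the same valuation. In that case $M_1=2N$.

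We can take $z=n$ in rows 4–7 and 10, $z=n+1$ in row 9, and $z=n-1$ in row 11. We can also take $z=n$ in row 8 if $N\neq2n$. In all these cases $M_2\le N$ imposes no further condition, unless $N$ is an entry. That happens exactly in the exceptions of rows 5 and 6, where $M_2=2N$.

There remain rows 3 and 8 with $N=2n$. Sums of two entries are then less than $N$, so $M_1\le N$. The entry $n$ gives $M_2=N$ in row 3. The entries $n$ and $0$ give $M_1=N$ in row 8.

*Row 12.* Since $d$ is odd, Lemma 1(c) gives $R_k(x)=R_k(\delta)$ for all $k$. The heights run from 1 to 17, so $\max v\langle x,\alpha^\vee\rangle=4$. As $W$ is transitive on roots, $\Omega=32P$.

Outside the special case, $\Omega(A(G))$ is therefore the lattice in Table 1.

### These vectors are periods

Let $\lambda\in A(G)$ and $\ell\in\Omega(A(G))$, outside the special case. Translation by $\ell$ preserves $v(d)$ and the class mod $Q$. By §5, this already gives $\lambda+\ell\in A(G)$ in rows 3, 7 and 8. In the other rows we check that $v(c)$ is preserved, using
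$$c(\lambda+\ell)-c(\lambda)=2(x,\ell)+|\ell|^2.$$

In rows 4–6 and 9–12 we have $v(c)\le3$. The change is divisible by 16, because $\ell\in8\mathbb Z^m$ or $\ell\in32P$.

In rows 1 and 2, translation by $Nk$ with $k\in\mathbb Z^n$ changes $S(2x)$ by
$$\sum_i\bigl(Nk_ix_i+\tfrac12N^2k_i^2\bigr)\equiv\tfrac N2\,\Sigma k\pmod N.\tag{6}$$
If $n$ is not a power of 2, then $2[n]$ divides $N/2$. If $n=N/2$ is even and $Nk\in2N\Lambda_n$, then $\Sigma k$ is even. In both cases the change is a multiple of $2[n]$. Since $v(S)\le v(n)$, the valuation $v(S)$ is preserved.

So $A(G)\pm\ell\subset A(G)$, and $L(G)=\Omega(A(G))$.

In the special case, (6) shows that $Nk$ with $k\in\mathbb Z^n$ is a period exactly when $\Sigma k$ is even. Suppose some $\ell\in N\Lambda_n\setminus N\mathbb Z^n$ were a period. Its image under a sign change of the first coordinate would be a period too. Their difference is an odd multiple of $N\mathbf e_1$, which is not a period. Hence $L(G)=N\mathbb Z^n_{ev}$. Theorem 1 is proved. ∎

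## 7. Proof of Theorem 2

A homomorphism of semisimple groups over a field lifts uniquely to their simply connected central covers [BT, Proposition 2.24(i)]. So $\varphi$ gives $\tilde\varphi:\tilde G\to\mathrm{Spin}(V)$. Then $\varphi$ is spinorial exactly when $\tilde\varphi$ is trivial on the scheme-theoretic kernel of $\tilde G\to G$. This can be checked over the algebraic closure.

That kernel is also the kernel of the map $\tilde T\to T$ of maximal tori. Choose a maximal torus of $\mathrm{SO}(V)$ containing $\varphi(T)$, with cocharacter lattice $\mathbb Z^m$. The torus above it in $\mathrm{Spin}(V)$ has cocharacter lattice $\mathbb Z^m_{ev}$. So $\varphi$ is spinorial exactly when $\varphi_*X_*\subset\mathbb Z^m_{ev}$ (compare [JS1, §3]).

If $\varphi_*\nu=(b_i)$, then $q_V(\nu)=\sum b_i^2\equiv\sum b_i\pmod2$. Hence $\varphi$ is spinorial if and only if $q_V$ is even on $X_*$.

The existence of $\tilde\varphi$ shows that coroots map into $\mathbb Z^m_{ev}$. So if $|\pi_1(G)|$ is odd, then $\varphi$ is spinorial. In that case $A(G)$ is empty, and we are done.

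Assume $|\pi_1(G)|$ is even, and choose $\nu\in X_*$ with $v(|\nu|^2)$ minimal. Each $q_\lambda$ is a multiple of $|\cdot|^2$, and so is $q_V=\sum a_\lambda q_\lambda$. It therefore suffices to find the parity of $q_V(\nu)$. The character of $V$ is self-dual, so there are three kinds of terms.

- *Dual pairs $\lambda\ne\lambda^*$.* A pair contributes $a_\lambda\sum m_\lambda(\mu)\langle\mu,\nu\rangle^2$. This is congruent mod 2 to $a_\lambda\sum m_\lambda(\mu)\langle\mu,\nu\rangle=0$.
- *Self-dual $\lambda\notin X_o$.* Among the groups listed at the start of §5, these occur only for $\mathrm{HSpin}_{2n}$ with $n\equiv2\pmod4$, $n\geq 6$, and $\lambda\in(\frac12+\mathbb Z)^n$. There $v(d)\ge n-1$, $v(c)=v(|\nu|^2)=-1$, and $v(2\dim\mathfrak g)=2$. So $v(q_\lambda(\nu))\ge n-5\ge1$.
- *Weights $\lambda\in X_o$.* By the choice of $\nu$, the integer $q_\lambda(\nu)$ is odd exactly when $\lambda\in A(G)$.

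Hence $q_V(\nu)\equiv\sum_{\lambda\in A(G)}a_\lambda\pmod2$. ∎

## 8. Proof of Theorem 3

Let $N'$ be the least power of 2 with $N'\ge n$. Put $K_n=N\mathbb Z^n$ if $n$ is a power of 2, and $K_n=2N\Lambda_n$ otherwise.

**Lemma 7.** *For each simple type, $\mathcal O\subset Q$, and $\mathcal O$ is as follows.*

| type | $\lambda\in\mathcal O$ iff | $o$ | $\Omega(\mathcal O)$ |
|---|---|---|---|
| $A_{2n-1}$, $B_n$ | $2x$ is a balanced list of odd integers | $p_n$ | $2N'\Lambda_n$ |
| $A_{2n}$ | $x\sim(1,\dots,n)$ | $r_n$ | $K_n$ |
| $C_n$ | $x\sim\delta$ | $2r_n$ | $K_n$ |
| $D_n$, $n$ odd | $x\sim\delta$ | $2r_{n-1}$ | $K_{n-1}$ |
| $D_n$, $n$ even | $x\sim\delta$ | $2nr_{n-1}/N'$ | $2N'\Lambda_n$ |
| $G_2$ | see the proof | $3/8$ | $8P$ |
| $F_4$, $E_6$ | see the proof | $9/128$ | $16P^{sd}$ |
| $E_7$ | (E) without its third condition | $2835/2^{17}$ | $32P$ |
| $E_8$ | see the proof | $42525/2^{25}$ | $32P$ |

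*The set $\mathcal T$ is empty except in the following cases, in each of which it lies in a single class mod $Q$.*

| type | $\lambda\in\mathcal T$ iff | $t$ | $\Omega(\mathcal T)$ |
|---|---|---|---|
| $A_{2n-1}$, $n$ a power of 2 | $x\sim(1,\dots,n)$ | $r_n$ | $N\mathbb Z^n$ |
| $C_n$, $n$ odd | $x\sim\delta'$ | $r_n[n+1]/2$ | $2N\Lambda_n$, but $2N\mathbb Z^n$ if $N=n+1$ |
| $D_n$, $n$ odd | $x\sim\delta'$ | $r_{n-1}[n-1]/2$ | $2N\Lambda_{n-1}$ |

*Proof.* Lemma 1(a) gives $\mathcal O\subset Q$.

*Classical types.* In type $A_{2n}$ we have $d=\pm d_{C_n}(x)\,d_{D_{n+1}}(x,0)$, since both sides have the same linear factors and equal $\pm1$ at $\delta$. The descriptions of $\mathcal O$ and $\mathcal T$ now follow from Lemma 1(b), Lemma 2(a), Proposition 5(a), (b), (f), and (4). The densities follow from Lemma 2(a), Lemma 3(a) and (D).

The lattices follow from (5) as in §6. Two further observations are needed. A balanced list of length $n\ge2$ has $\max[u_i-u_j]=N'/2$. For even $n\ge4$, the pattern $(0,\dots,n-1)$ has two distinct entries with sum $N'$.

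*The set $\mathcal T$ in exceptional types.* Only $E_7$ has self-dual weights outside $Q$. For such a weight $x\in Q$, so $|x|^2$ is even and $6c-133\equiv2\pmod4$. Lemma 1(a) says that $d(6c-133)/(8\cdot133)\in2\mathbb Z$. So $8\mid d$, and $\mathcal T$ is empty.

*Type $E_7$.* The set $\mathcal O$, its density and its lattice were found in §§5–6.

*Type $G_2$.* In the Dynkin labels $(a,b)$ of $x$,
$$d=ab(a+b)(a+2b)(a+3b)(2a+3b)/120.$$
This is even for $x\in2P$, and $W$ permutes the three other classes of $P/2P$ transitively. For $a,b$ odd, the only even factors are $a+b$ and $a+3b$, and exactly one of them is divisible by 4. So $d$ is odd exactly when that factor is $4$ mod $8$. This gives $o=\frac34\cdot\frac12$. Either factor can be the one divisible by 4, and the two coroots have different lengths. So $\Omega=8P$.

*Types $F_4$ and $E_6$.* In both cases $P^{sd}$ can be identified with $\Lambda_4$ so that the positive coroots restrict, up to sign, to
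$$2x_i,\qquad x_1\pm x_2\pm x_3\pm x_4,\qquad x_i\pm x_j.$$
For $E_6$ this is the usual folding, and the last twelve forms each occur twice. The group $W(F_4)$ preserves these forms up to sign. It permutes the three nonzero classes of $\Lambda_4/\mathbb Z^4_{ev}$ transitively.

If $x\in\mathbb Z^4_{ev}$, then $R_1(x)\ge16$ for $F_4$ and $R_1(x)\ge20$ for $E_6$. So $d$ is even, by (2) and Lemma 1(c).

Let $x\in\mathbb Z^4$ have odd sum. In rank 4, $v(\Pi_C(\delta))=8$ and $v(\Pi_D(\delta))=5$. So (2) gives
$$v(d_{F_4})=v(d_C(x))-3,\qquad v(d_{E_6})=v(d_C(x)d_D(x))-8.$$
By Proposition 5(b), the first vanishes exactly when $x\sim(1,2,3,5)$.

For the second, apply Lemma 4. One of the two types contributes $\gamma_0=3$, and the other contributes $\gamma_1=5$. Hence $v(d_{E_6})=2\beta(y)+v(d_C(z)d_D(z))$, where $z$ has one or three entries. By Proposition 5(f), this also vanishes exactly when $x\sim(1,2,3,5)$.

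That pattern has density $3/64$ in $\mathbb Z^4$, so $o=\frac34\cdot2\cdot\frac3{64}$. The largest valuation of any of the forms on it is 3, attained by some $x_i\pm x_j$. The forms $x_i\pm x_j$ generate all the others, so $\Omega=16\Lambda_4$.

*Type $E_8$.* The $W$-orbits on $P/2P$ are the zero class, the 120 classes of roots, and the 135 classes conjugate to $2\mathbf e_1$. On the first two orbits $R_1(x)\ge64>56$, so $d$ is even.

Let $x=2z$ with $z\in\mathbf e_1+P$. The even pairings are those with the roots of $D_8$. Since $v(\Pi_D(0,\dots,7))=37$, we get
$$v(d)=56+37+v(d_{D_8}(z))-97=v(d_{D_8}(z))-4.$$
Half of these $z$ are half-integral, and then $d$ is even by Lemma 1(b). The others are the integer vectors with odd sum. For them, Proposition 5(b) shows that $d$ is odd exactly when $z\sim(0,\dots,6,8)$. This has density $2r_7$ among such vectors, so $o=\frac{135}{256}r_7$. The heights run up to 29, so $\Omega=32P$ as for $E_7$. ∎

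**Lemma 8.** *For $\lambda_i\in\mathcal O_i$ and $\nu\in X_*$, we have $q_{\lambda_i}(\nu_i)\equiv\varepsilon(\lambda_i)w_i(\nu)\pmod2$. If $\delta_i\notin Q_i$, then $\varepsilon=1$ on half of $\mathcal O_i$. Otherwise $\varepsilon=0$.*

*Proof.* We have $\delta\notin Q$ exactly in types $A_{2n-1}$, $B_n$, $E_7$, and in types $C$, $D$ when $\delta$ has an odd number of odd entries. In §5, condition (II) gives even dimension. So the last two assertions were proved there.

The congruence is clear if $\varepsilon(\lambda_i)=0$. Suppose $\varepsilon(\lambda_i)=1$. The adjoint representation has $q_{ad}(\nu)=\sum_{\alpha>0}\langle\alpha,\nu\rangle^2\equiv\langle2\delta_i,\nu\rangle$, which is odd for some coweight. So $q_{\lambda_i}$ and $q_{ad}$ are proportional integer-valued functions on the coweight lattice, and each takes an odd value. Their ratio is therefore a 2-adic unit. ∎

This determines the remaining constants:
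$$e_i=(X_o(G_i):Q_i^{sd})\,\rho(G_i)-\begin{cases}o_i/2&\text{if }w_i\neq0,\\0&\text{if }w_i=0.\end{cases}$$

*Proof of Theorem 3(a).* Let $\lambda\in X_o$ and $d=\prod d(\lambda_i)$. Let $k$ be the number of $i$ with $d(\lambda_i)$ even.

If $k=0$, then (1) and Lemma 8 give $q_\lambda\equiv\sum\varepsilon(\lambda_i)w_i$. This gives (F0).

If $k=1$, with $d(\lambda_i)$ even, the other components lie in $Q$. So $\lambda_i\in X_o(G_i)$, and (1) gives $q_\lambda(\nu)\equiv q_{\lambda_i}(\nu_i)$. This gives (F1).

Let $k\ge2$ and $\nu\in X_*$. Put $H=\{i:\langle\lambda_i,\nu_i\rangle\notin\mathbb Z\}$. Its size is even, because $\langle\lambda,\nu\rangle\in\mathbb Z$. For $i\notin H$ the number $q_{\lambda_i}(\nu_i)$ is an integer, so the $i$-th term of (1) is even. Lemma 1(a) then gives
$$q_\lambda(\nu)\equiv|H|\,d/8\pmod2.$$
Since $4\mid d$, this is odd exactly when $v(d)=2$ and $|H|=k=2$. That happens for some $\nu$ exactly when $\lambda$ lies in (F2). Here we use that each $\mathcal T_i$ lies in one class mod $Q_i$.

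*Proof of (b).* By Lemma 8, the values $\varepsilon(\lambda_i)$ with $w_i\ne0$ are independent and uniform on $\prod\mathcal O_i$. So (F0) has mass $(1-2^{-r})\prod o_i$. The families (F1) and (F2) are disjoint unions of product sets, and $X_o$ has mass $(X_o:Q^{sd})$. The formula follows.

*Proof of (c).* Assume $A(G)\neq\emptyset$. By (a), the projection $U_i$ of $A(G)$ to the $i$-th factor is the union of $A(G_i)$, of $\mathcal T_i$ if $i$ belongs to a linked pair, and of $\mathcal O_i$ if $i$ is active. By Lemma 6, a period has $\ell_i\in\Omega(U_i)$ for all $i$. By §6, this amounts to conditions 1–3 together with $\ell_i\in2n_i\Lambda_{n_i}$ for special $i$.

Suppose $\ell$ satisfies conditions 1–3, and $\ell_i=2n_ik_i$ with $k_i\in\mathbb Z^{n_i}$ for special $i$. Put $\chi=\sum_{i\text{ special}}(\Sigma k_i)w_i$.

For $\lambda\in A(G)$, translation by $\ell$ preserves each $v(d(\lambda_i))$ and each class mod $Q_i$. For non-special $i$ it also preserves membership of $\lambda_i$ in $A(G_i)$. For special $i$ the set $\mathcal E_i$ is empty. Hence (F1) and (F2) are preserved. On (F0), Lemma 8 and (6) show that $\sum\varepsilon(\lambda_i)w_i$ changes by $\chi$. So $\ell$ is a period if $\chi=0$.

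If $\chi\ne0$, some index is special and all other indices are active. Then $\ell_j\in\Omega(\mathcal O_j)$ for every $j$, so the same computation applies at $\lambda=0$. It gives $\ell\in A(G)$, whereas $0\notin A(G)$. So $\ell$ is not a period.

Finally, suppose a period had $\ell_i\in2n_i\Lambda_{n_i}\setminus2n_i\mathbb Z^{n_i}$ for some special $i$. Subtract its image under a sign change of one coordinate of that factor. The result is a period with $\chi=w_i\ne0$, a contradiction. ∎
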